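\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Alex}{\operatorname{Alex}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hp}{\frac{\pi}{2}}
\newenvironment{st}[1]{\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\begin{document}
\title{Compact Quotients of Joins in Alexandrov Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional Alexandrov space of curvature $\ge1$, and let $X_1,X_2$ be compact convex subsets of positive dimension, without boundary, at distance $\ge\hp$. Put $m=\dim X_1+\dim X_2$. Rong and Wang proved that $X$ is a finite quotient of join if $m=n-1$. We prove a structure theorem for every $m$. Either the minimal geodesics from $X_1$ to $X_2$ cover a null set, or $X$ is homeomorphic to the quotient of a join by a compact Lie group of dimension $n-1-m$, by a map preserving the distances to all points of $X_1\cup X_2$. We then settle the case $m=n-2$ with no further hypothesis, and show that there ``homeomorphic'' cannot be replaced by ``isometric''.
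\end{abstract}
\maketitle

\section{Introduction}

A closed Riemannian manifold with $\sec\ge1$ and diameter $\hp$ is a topological sphere or is locally a rank one symmetric space ([GG], [Wi1]). The proof studies two convex sets at distance $\hp$ and the geodesics between them. In this paper we study the same configuration in Alexandrov geometry.

Write $\Alex^n(1)$ for the class of complete $n$-dimensional Alexandrov spaces of curvature $\ge1$. For a subset $S$, let $S^{\ge\hp}$ (resp.\ $S^{=\hp}$) be the set of points at distance $\ge\hp$ (resp.\ exactly $\hp$) from every point of $S$. Two non-empty sets are \emph{dual} if each is the $(\ge\hp)$-set of the other.

The model spaces are the \emph{quotients of join} $(Y_1*Y_2)/G$. Here $Y_i\in\Alex(1)$, a compact group $G$ acts isometrically on both, and the join has the metric
$$\cos|(u,v,s)(u',v',t)|=\cos s\cos t\cos|uu'|+\sin s\sin t\cos|vv'|,\qquad s,t\in[0,\tfrac\pi2].$$
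The closest earlier result is the following.

\begin{st}{Theorem 0.1 (Rong--Wang [RW, Theorems A and B])}
Let $X_1,X_2\subset X\in\Alex^n(1)$ be compact and convex, with $|X_1X_2|\ge\hp$ and $\partial X_1=\emptyset$. Then $\dim X_1+\dim X_2\le n-1$. Suppose that equality holds, and that either $\partial X_2=\emptyset$, or $X_2^{\ge\hp}=X_2^{=\hp}$ and $(\Sigma_qX_2)^{\ge\hp}=(\Sigma_qX_2)^{=\hp}$ for all $q\in\partial X_2$. Then $X$ is isometric to a quotient of join by a finite group.
\end{st}

Smaller dimension sums are left open in [RW]. They occur already for $\mathbb{CP}^k$ and $\mathbb{HP}^k$. For Riemannian manifolds, the sum $n-2$ was treated by Su, Sun and Wang [SSW].

Our standing assumption is:

\smallskip\noindent$(*)$ \ $X\in\Alex^n(1)$, and $X_1,X_2$ are compact convex subsets of positive dimension, without boundary, with $|X_1X_2|\ge\hp$.

\smallskip\noindent
(A $0$-dimensional set without boundary is a pair of points at distance $\pi$, and then $X$ is a suspension.) Put $m=\dim X_1+\dim X_2$, and let $J$ be the union of all minimal geodesics from $X_1$ to $X_2$. There is a $1$-Lipschitz map of $J$ onto $X_1*X_2$, so $m=n-1$ implies $\vol J>0$. Our main result assumes only this consequence.

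\begin{st}{Theorem A}
Assume $(*)$ and $\vol J>0$. Then $J=X$, and there are points $p_i\in X_i$ such that $Y_1=(\Sigma_{p_2}X_2)^{=\hp}$ and $Y_2=(\Sigma_{p_1}X_1)^{=\hp}$ have the following properties.

\noindent{\rm(A1)} A compact Lie group $G$ of dimension $n-1-m$ acts effectively and isometrically on $Y_1$ and $Y_2$, and $Y_i/G$ is isometric to $X_i$.

\noindent{\rm(A2)} These isometries extend to a homeomorphism $\Psi:(Y_1*Y_2)/G\to X$ such that $|\Psi(x)\Psi(y)|=|xy|$ for all $x$ and all $y\in Y_1/G\cup Y_2/G$.
\end{st}

Since (A2) forces $J=X$, the hypothesis $\vol J>0$ is also necessary. For $m=n-2$ we determine what happens without it.

\begin{st}{Theorem B}
Assume $(*)$ and $m=n-2$.

\noindent{\rm(B1)} If $X_1,X_2$ are dual, then $J=X$, so Theorem A applies with $\dim G=1$.

\noindent{\rm(B2)} Otherwise, there is a compact nowhere dense set $K\supset X_1\cup X_2$ such that $X\setminus K$ has one or two components, and the intrinsic completion of each is isometric to a finite quotient of join.
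\end{st}

\begin{st}{Corollary 0.2}
Assume $(*)$ with $X_1,X_2$ dual. If one of them is a circle, or if $n\le5$, then $X$ is isometric to a finite quotient of join. If $n=6$, the conclusions of Theorem A hold.
\end{st}

The isometric rigidity of Theorem 0.1 is lost as soon as $\dim G=1$.

\begin{st}{Theorem C}
There is $X\in\Alex^6(1)$ satisfying $(*)$, with dual subsets $X_1,X_2$ isometric to round $2$-spheres and with $J=X$, which is not isometric to any quotient of join.
\end{st}

\noindent\emph{Remark} 0.3. We do not prove that duality implies $\vol J>0$ when $m\le n-3$. By Theorem A, this is the only step missing for dual pairs satisfying $(*)$. It is a spherical analogue of the conjecture that the Sharafutdinov retraction of an open Alexandrov space is a submetry (see [LR]).

\medskip
Here is an outline of the proofs. As in [RW], geodesics from $X_1$ to $X_2$ can be moved along either subset through spherical triangles. This gives two commuting holonomy groups acting on the set $F$ of geodesics from $p_1$ to $p_2$. In [RW] the set $F$ is finite, whereas here it is a priori only compact. The main point is that both groups are transitive on $F$, which makes $F$ a group.

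For manifolds, such transitivity follows from Wilking's theorem on dual foliations [Wi2], proved with Jacobi fields. For Alexandrov spaces a related statement is conjectured in [LR, (0.9.2)]. We replace Wilking's transversal Jacobi equation by a comparison argument (Key Lemma 1.8). For Theorem B we cut $X$ along a subset of $J$ and apply to each piece a contractibility argument in the spirit of [GG].

\section{The Geometry of Submetries and of $\hp$-apart Subsets}

Geodesics are minimal and of unit speed. We write $d_S=|S\,\cdot|$, and $\Uparrow_x^S$ for the set of directions of shortest paths from $x$ to $S$. A point is \emph{regular} if its tangent cone is Euclidean. A function $f$ is \emph{spherically concave} if $f''+f\le0$ along geodesics. Such a function vanishes on any local geodesic of infinite length on which it is non-negative.

Besides the first variation formula, the splitting theorem and globalization ([BGP], [AKP]), we use the following facts.

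\begin{st}{Theorem 1.1}
Let $Z\in\Alex^n(1)$, $n\ge1$.

\noindent{\rm(1.1.1) ([BGP], [GM])} Each function $-\cos d_z$ is spherically concave; hence the sets $S^{\ge\hp}$ are convex. Every hinge satisfies
$$\cos|xy|\ge\cos|vx|\cos|vy|+\sin|vx|\sin|vy|\cos\angle xvy.$$
A non-degenerate hinge with equality bounds a convex spherical triangle.

\noindent{\rm(1.1.2) ([OS], [Pt1])} Almost every point is regular and is joined to a given point by a unique geodesic. The tangent cones at interior points of a geodesic are isometric.

\noindent{\rm(1.1.3) ([KLP] with [BMS])} If $\partial Z=\emptyset$, the geodesic flow exists almost everywhere for all time and preserves the Liouville measure. In particular, almost every point is interior to a local geodesic of infinite length.

\noindent{\rm(1.1.4) ([GP])} If $\partial Z=\emptyset$, then $\check H^n(Z;\mathbb Z_2)\ne0$, while $\check H^n(S;\mathbb Z_2)=0$ for closed $S\subsetneq Z$.

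\noindent{\rm(1.1.5) ([Pe], cf.\ [Pt2])} If $\partial Z\neq\emptyset$, then the double of $Z$ is in $\Alex^n(1)$, the function $\sin d_{\partial Z}$ is spherically concave, and $\partial Z$ is homeomorphic to a member of $\Alex^{n-1}(1)$ without boundary.

\noindent{\rm(1.1.6) ([Pt2], [AKP])} On any finite-dimensional Alexandrov space, the gradient flow of a Lipschitz concave function is $1$-Lipschitz. If the maximum is attained, the flow converges to a retraction onto the maximum set.
\end{st}

Let $Z\in\Alex^n(1)$ and $Y\in\Alex^k(1)$ with $\partial Y=\emptyset$. We say that a non-empty compact set $K\subset Z$ \emph{lies over} $Y$ if it is given a submetry $\varphi:K\to Y$ for the restricted metric. That is, $\varphi$ is $1$-Lipschitz and $|v\,\varphi^{-1}(y)|=|\varphi(v)y|$ for all $v\in K$, $y\in Y$.

Then $\varphi$ is open and $k\le n$. By subdivision and the Arzel\`a--Ascoli theorem, each (local) geodesic of $Y$ has a \emph{lift} through any point over it: a (local) geodesic of $Z$, contained in $K$, which $\varphi$ maps to it.

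Lemmas 1.2--1.4 extend results of [Ya] and [RW, \S3] to infinite fibers. For $K=Z$ compare [Ly].

\begin{st}{Lemma 1.2}
Let $k\ge1$ and $v\in K$. The closure $H_v\subset\Sigma_vZ$ of the set of directions of lifts lies over $\Sigma_{\varphi(v)}Y$. Each point of $H_v$ over the direction of a geodesic is the direction of a lift.
\end{st}

\begin{proof}
Angles between lifts are at least the angles between their images. So there is a $1$-Lipschitz map $d\varphi:H_v\to\Sigma_{\varphi(v)}Y$.

Let $\gamma:[0,2l]\to Y$ be a geodesic from $\varphi(v)$ with direction $w$, and let $T=\varphi^{-1}(\gamma(l))$. Given a shortest path from $v$ to $T$, lift $\gamma$ through its endpoint. The path followed by the second half of this lift is minimal. By non-branching it is the whole lift. So $\Uparrow_v^T$ is exactly the set of directions of lifts of $\gamma$ at $v$.

On $K$ we have $d_T=d_{\gamma(l)}\circ\varphi$. Differentiating along lifts gives $|\eta\Uparrow_v^T|=|d\varphi(\eta)w|$ for a dense set of $\eta\in H_v$, hence for all. Both claims follow, since the directions $w$ are dense.
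\end{proof}

\begin{st}{Lemma 1.3}
{\rm(1.3.1)} If $|xK|\ge\hp$, then $|xv|=\hp$ for all $v\in K$, and $\Uparrow_x^K$ lies over $Y$.

\noindent{\rm(1.3.2)} If $k\ge1$ and $v\in K$ is nearest to $x\notin K$, then every $[vx]$ is perpendicular to all of $H_v$.
\end{st}

\begin{proof}
Let $|xK|\ge\hp$. If $k=0$, each $v\in K$ is at distance $\pi$ from some $v'\in K$, and $|xv|+|xv'|\le\pi$. If $k\ge1$, the function $-\cos d_x$ vanishes on lifts of infinite local geodesics, and these are dense in $K$ by (1.1.3). This proves the first claim. Applied to $H_v\subset\Sigma_vZ$, together with the first variation formula, it gives (1.3.2).

Finally, send the direction of $[xv]$ to $\varphi(v)$. This map is $1$-Lipschitz by (1.1.1). If $[vv']$ is a lift of length $<\pi$, the hinge $xvv'$ is right-angled and realizes equality. So some $[xv']$ makes the angle $|vv'|$ with $[xv]$. For length $\pi$, any $[xv']$ does.
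\end{proof}

\begin{st}{Lemma 1.4}
If $k=n$, then $K=Z$ and $\partial Z=\emptyset$.
\end{st}

\begin{proof}
We may assume $k\ge1$. Let $v\in K$ be nearest to some $x\notin K$, and let $\nu$ be the direction of $[vx]$. Then $\Uparrow_\nu^{H_v}\subset\Sigma_\nu\Sigma_vZ$ lies over $\Sigma_{\varphi(v)}Y$. So $k-1\le n-2$, a contradiction. If $\partial Z\ne\emptyset$, the same argument in the double gives a contradiction.
\end{proof}

We call $K$ \emph{full at} $v\in K$ if $|xK|=o(|xv|)$ as $x\to v$ in $Z$.

\begin{st}{Lemma 1.5}
Let $k\ge1$, and let $T\subset K$ be a fiber of $\varphi$.

\noindent{\rm(1.5.1)} Let $K'\subset K$ lie over $Y$ by the restriction of $\varphi$. Suppose $r=|xK'|>0$ and $\rho=|xT|\in(0,\pi)$. Then the angle $\theta$ between any shortest paths from $x$ to $K'$ and to $T$ satisfies $\cos r\cos\theta\le\sin r\cot\rho$.

\noindent{\rm(1.5.2)} Along a shortest path from $x\notin K$ to $T$, the ratio $\sin d_K/\sin d_T$ is non-decreasing. So the path meets $K$ only at its endpoint, and $K$ is not full there.
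\end{st}

\begin{proof}
Let $v\in K'$ be the end of the first path. A lift in $K'$ of length $|vT|$ joins $v$ to $T$. By (1.3.2) and the hinge at $v$, we have $\cos\rho\ge\cos r\cos|vT|$. The hinge at $x$ gives $\cos|vT|\ge\cos r\cos\rho+\sin r\sin\rho\cos\theta$. As $\cos r\ge0$ by (1.3.1), these combine to (1.5.1). Taking $K'=K$ and using the first variation formula gives (1.5.2).
\end{proof}

Now assume $(*)$, and write $A=X_1$, $B=X_2$, $a=\dim A$, $b=\dim B$. Each of $A,B$ lies over itself, so $|pq|=\hp$ for all $p\in A$, $q\in B$.

Let $E$ be the compact space of geodesics $\sigma:[0,\hp]\to X$ from $A$ to $B$. Let $E_p\subset\Sigma_pX$ consist of those starting at $p$, and $E^q\subset\Sigma_qX$ of those ending at $q$, with the angle metrics $|\cdot|_p$ and $|\cdot|_q$. By Lemma 1.3,
$$E_p\subset N_p:=(\Sigma_pA)^{=\hp}\ \text{ lies over }B,\qquad E^q\subset N_q:=(\Sigma_qB)^{=\hp}\ \text{ lies over }A.$$
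Regularity of a point of $A$ or $B$ always refers to that subset. If $p$ is regular, the splitting theorem gives $\Sigma_pX=\Sigma_pA*N_p$, with $\dim N_p=n-1-a$. Every statement below has a counterpart with $A$ and $B$ exchanged.

Applying the concavity in (1.1.1) along $\sigma=[pq]$ and along $\sigma'=[p'q']$ gives
\begin{equation}\cos|\sigma(s)\sigma'(t)|\le\cos s\cos t\cos|pp'|+\sin s\sin t\cos|qq'|.\tag{1.1}\end{equation}
With the hinge at $q$, this shows that a lift to $E^q$ of a geodesic $\alpha\subset A$ sweeps out an isometric copy of $\alpha*\{q\}$. We call it a \emph{triangle over} $\alpha$. In particular,
\begin{equation}\cos|p'\sigma(t)|=\cos t\cos|pp'|.\tag{1.2}\end{equation}

\begin{st}{Lemma 1.6}
Let $\alpha\subset A$ be a geodesic from a regular point $p$ to $p'$. Each $\sigma\in E_p$ is a side of exactly one triangle over $\alpha$; let $\tau_\alpha\sigma\in E_{p'}$ be its other side. Then $\tau_\alpha:E_p\to E_{p'}$ is $1$-Lipschitz and onto. It is an isometry if $p'$ is regular.
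\end{st}

\begin{proof}
By a limit we may assume $|pp'|<\pi$. Take triangles over $\alpha$ with sides $\sigma_1,\sigma_2$ at $p$ and $\sigma_1',\sigma_2'$ at $p'$, and put $\delta=|\sigma_1\sigma_2|_p$. Join $p$ to $\sigma_i'(t)$ inside the $i$-th triangle. Since $\Sigma_pX=\Sigma_pA*N_p$, these two geodesics make the same angle as in the model $\alpha*[0,\delta]\subset S^3$. So $|\sigma_1'(t)\sigma_2'(t)|$ is at most its value in the model, and $|\sigma_1'\sigma_2'|_{p'}\le\delta$. This gives uniqueness and the Lipschitz bound. The rest follows by lifting $\alpha$ backwards.
\end{proof}

An isometry $E_p\to E_{p'}$ preserving endpoints in $B$ takes lifts to lifts. By uniqueness,
\begin{equation}\text{it commutes with $\tau_\beta$ for each geodesic $\beta\subset B$ from a regular point.}\tag{1.3}\end{equation}

\begin{st}{Lemma 1.7}
{\rm(1.7.1)} $J$ lies over $A*B$ by $\varphi(\sigma(t))=(\sigma(0),\sigma(\hp),t)$. Each point of $A\cup B$ is a fiber.

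\noindent{\rm(1.7.2)} Let $p\in A$ be regular, put $\Sigma_pJ=\Sigma_pA*E_p$, and let $c$ be a geodesic from $p$. If an interior point of $c$ is in $J$, then $c'(0)\in\Sigma_pJ$. If $c'(0)\in\Sigma_pJ$, then $|c(s)J|=o(s)$.
\end{st}

\begin{proof}
The map $\varphi$ is well defined and $1$-Lipschitz by (1.1). By density it suffices to check the submetry property for $\sigma(s)$, $\sigma=[pq]$, and a target $(p',q',t)$, with $p,q,p',q'$ regular. Put $\alpha=[pp']$, $\beta=[qq']$ and $\sigma'=\tau_\beta\tau_\alpha\sigma$. Join $p'$ to $\sigma(s)$ in the triangle over $\alpha$. Since $|\sigma'\,\tau_\alpha\sigma|_{p'}=|qq'|$, this geodesic makes the same angle with $\sigma'$ as in $\alpha*\beta$. The hinge at $p'$ now gives equality in (1.1).

For (1.7.2), note that every point of $J$ is joined to $p$ within a triangle over a geodesic from $p$. The directions of geodesics from $p$ in such triangles form a dense subset of $\Sigma_pJ$. The two claims follow from non-branching and from (1.1.1), respectively.
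\end{proof}

We can now state the two key lemmas. Let $K\subset Z$ lie over $Y$, with $k\ge1$, and let $K^\reg$ be its part over regular points. A function $\ell:K^\reg\to\mathbb R$ is \emph{invariant} if it has equal values at the two ends of every lift of a geodesic with regular ends. The closure of each non-empty level set then lies over $Y$. For $v\in K^\reg$, let $\lambda(v)\in[0,\infty]$ be the infimum of all $\Lambda$ such that
\begin{equation}|\ell(z)-\ell(z')|\le\Lambda|zz'|+o(\delta)\quad\text{as }\ \delta=|zv|+|z'v|\to0.\tag{1.4}\end{equation}
If $\lambda(v)$ is finite, then (1.4) holds with $\Lambda=\lambda(v)$.

\begin{st}{Key Lemma 1.8}
Let $\ell$ be invariant. Suppose that $K$ is full at $v\in K^\reg$, and that $\varphi(v)$ is interior to a local geodesic of infinite length. Then $\lambda(v)=0$ or $\lambda(v)=\infty$.
\end{st}

For regular $p\in A$, compose the maps $\tau_\alpha$ around closed polygons at $p$ with regular vertices. Let $G_1$ be the closure of this group in the isometry group of $E_p$. Define $G_2$ on $E^q$ in the same way. Both groups are compact and preserve $F=E_p\cap E^q$.

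\begin{st}{Key Lemma 1.9}
If $\vol J>0$, then $J=X$, and there are regular points $p,q$ such that each of $G_1,G_2$ is transitive on $F$.
\end{st}

\section{Proof of Key Lemma 1.8}

\begin{st}{Lemma 2.1}
The value $\lambda(v)$ is unchanged if, in {\rm(1.4)}, $z$ and $z'$ are restricted to the fiber of $v$.
\end{st}

\begin{proof}
Move $z,z'$ along lifts to points $\bar z,\bar z'$ of that fiber. They stay within $2\delta$ of $v$, and the values of $\ell$ do not change. It suffices to show $|\bar z\bar z'|\le|zz'|+o(\delta)$.

Rescale by $1/\delta$ and pass to a subsequence. In the limit we get a submetry $\varphi_\infty$ from a closed subset of the tangent cone $T_vZ$ onto $\mathbb R^k$. The coordinate axes lift to lines through the vertex. The $i$-th component of $\varphi_\infty$ is $1$-Lipschitz and equals arclength on the $i$-th line, so it is the coordinate split off by that line. Hence $T_vZ=\mathbb R^k\times T'$, and $\varphi_\infty$ is the first projection. The limits of $\bar z,\bar z'$ are then the projections to $\{0\}\times T'$ of the limits of $z,z'$.
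\end{proof}

\begin{proof}[Proof of Key Lemma 1.8]
Let $\gamma$ be the local geodesic, defined on an unbounded open interval. Its points are regular by (1.1.2). Let $c$ be a lift through $v$, and write $\lambda(s)=\lambda(c(s))$.

Steps 1--3 are local. We call the parameter under consideration $0$, and choose $L<\frac\pi8$ such that $\gamma$ is minimal on $[-2L,2L]$. Put $T_\pm=\varphi^{-1}(\gamma(\pm2L))$. Constants $C$ depend only on $L$, which can be chosen uniformly on compact intervals.

\smallskip
\emph{Step 1: an excess estimate.} For $x\in Z$ put
$$e(x)=|c(-L)x|+|xT_+|-3L\ge0,\qquad s_x=2L-|xT_+|.$$
We claim that
\begin{equation}e(x)\le C|xc(s)|^2\ \text{ if }|s|\le L/2,\qquad |xc(s_x)|^2\le Ce(x)\ \text{ if }s_x\ge-L.\tag{2.1}\end{equation}
The first inequality follows from the two hinges at $c(s)$ towards $c(-L)$ and $c(2L)$, whose angles add up to $\pi$. For the second, the function $\psi(s)=|xc(s)|^2-(s-s_x)^2$ is concave. We have $\psi(-L)\le Ce(x)$. We also have $\psi(-2L)\ge0$, because $|xc(-2L)|\ge4L-|xT_+|$. Hence $\psi(s_x)\le Ce(x)$.

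\smallskip
\emph{Step 2: $K$ is full at every point of $c$.} Suppose that $K$ is not full at $c(0)$. Then for some $\epsilon>0$ there are points $x$ with $\delta=|xc(0)|\to0$ and $|xK|\ge\epsilon\delta$. Given $0<s\le L/2$, follow a shortest path from $x$ to $T_+$ up to the point $x'$ with $s_{x'}=s$. The function $e$ does not increase along this path, so $|x'c(s)|\le C\delta$ by (2.1). By (1.5.2), $|x'K|\ge\epsilon\delta/C$. So $K$ is not full at $c(s)$. The same holds with $\gamma$ reversed. Since $K$ is full at $v$, the claim follows.

\smallskip
\emph{Step 3: the main inequality.} Fix $0<t\le L/2$ and an integer $M\ge1$, and put $h=t/M$. Let $z,z'$ lie over $\gamma(0)$, with $\delta=|zc(0)|+|z'c(0)|\to0$. Let $\bar c$ be a lift of $\gamma$ through $z'$, and put $\varepsilon_\pm=|z\bar c(\pm t)|-t\ge0$. By (1.1.1) along $\bar c$,
$$\cos(t+\varepsilon_+)+\cos(t+\varepsilon_-)\ge2\cos t\cos|zz'|.$$
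Therefore
\begin{equation}\varepsilon_++\varepsilon_-\le|zz'|^2\cot t.\tag{2.2}\end{equation}
We claim that, for each sign for which the sum is finite,
\begin{equation}|\ell(z)-\ell(z')|\le \exp(Ch)\Big(2\varepsilon_\pm\, h\sum_{i=1}^M\lambda(\pm ih)^2\Big)^{1/2}+o(\delta).\tag{2.3}\end{equation}

Take the sign $+$, and let $g=[z\bar c(t)]$. Put $x_i=g(ih)$ for $i<M$ and $x_M=\bar c(t)$. On $g$ we have $e\le e(z)+\varepsilon_+=O(\delta^2)$ and $|s_{g(s)}-s|\le\varepsilon_+$. So $|x_ic(ih)|=O(\delta)$ by (2.1). By Step 2 there are $z_i\in K^\reg$ with $|z_ix_i|=o(\delta)$, where $z_0=z$ and $z_M=x_M$. Let $K_i$ be the closure of the level set of $\ell$ through $z_i$.

The function $d_{T_-}$ increases by $t$ along $g$, whose length is $t+\varepsilon_+$. Hence
$$\omega:=\big(2-2(d_{T_-}\circ g)'\big)^{1/2}\quad\text{satisfies}\quad\int_g\omega^2=2\varepsilon_+.$$
Almost everywhere $\omega=2\sin(\theta/2)$, where $\theta$ is the angle between the backward direction of $g$ and a direction to $T_-$. So by (1.5.1) and the first variation formula, the function $r=d_{K_i}\circ g$ satisfies $r'\le\omega+Cr$ almost everywhere between $x_i$ and $x_{i+1}$. By Gronwall's inequality,
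$$|z_{i+1}K_i|\le\exp(Ch)\int_{[x_ix_{i+1}]}\omega+o(\delta).$$
Now apply (1.4) at $c((i+1)h)$ to $z_{i+1}$ and an almost nearest point of the level set of $z_i$. This gives
$$|\ell(z_{i+1})-\ell(z_i)|\le\lambda((i+1)h)\exp(Ch)\int_{[x_ix_{i+1}]}\omega+o(\delta).$$
Since $\ell(z_M)=\ell(z')$, summation and the Cauchy--Schwarz inequality yield (2.3).

\smallskip
\emph{Step 4: conclusion.} Suppose $0<\lambda(v)<\infty$. By Lemma 2.1, (2.2), and (2.3) with $M=1$, we have $\lambda(s)\le C\lambda(s')$ whenever $|s-s'|\le L/2$. So $\lambda$ is positive and locally bounded along $c$.

Shift the parameter so that $c$ is defined on $[-\pi,\pi]$. Put $w(s)=\cos\frac s2$ and $\Lambda=\sup_{[-\pi,\pi]}\lambda w\in(0,\infty)$. A maximizing sequence subconverges to some $s_*\in(-\pi,\pi)$. Fix a small $t>0$. For $s$ near $s_*$, put $I_\pm=\int_0^tw(s\pm u)^{-2}\,du$. Direct integration gives
$$I_+^{-1}+I_-^{-1}=w(s)^2\cot\tfrac t2.$$
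Apply (2.3) at $s$ with $\lambda\le\Lambda/w$, letting first $\delta\to0$ and then $M\to\infty$. We get
$$|\ell(z)-\ell(z')|^2I_\pm^{-1}\le2\Lambda^2\varepsilon_\pm+o(\delta^2).$$
Adding the two inequalities and using (2.2) and Lemma 2.1,
$$\lambda(s)^2w(s)^2\le\Lambda^2\,\frac{2\cot t}{\cot(t/2)}=\Lambda^2\big(1-\tan^2\tfrac t2\big)$$
for all $s$ near $s_*$. This contradicts the choice of $s_*$.
\end{proof}

\section{Proof of Key Lemma 1.9}

The group $G_1$ preserves the metric $|\cdot|_p$ on $F$, but Key Lemma 1.8 will be applied with $|\cdot|_q$. We first find a point where the two metrics are comparable.

\begin{st}{Lemma 3.1}
If $\vol J>0$, there is $\sigma=[pq]\in E$ with the following properties.

\noindent{\rm(3.1.1)} The points $p,q$ are regular and interior to infinite local geodesics of $A,B$.

\noindent{\rm(3.1.2)} At $\sigma$, the sets $E_p$ and $E^q$ have Hausdorff density $1$ in the dimensions of $N_p$ and $N_q$.

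\noindent{\rm(3.1.3)} For $\sigma',\sigma''\to\sigma$ in $F$, we have $|\sigma'\sigma''|_p\le C|\sigma'\sigma''|_q+o(|\sigma\sigma'|_q+|\sigma\sigma''|_q)$, and the same with $p,q$ exchanged.
\end{st}

\begin{proof}
Fix a regular $p_0\in A$. Let $W\subset T_{p_0}A=\mathbb R^a$ be the compact set of vectors representing geodesics of $A$ from $p_0$. Consider the surjection
$$\Theta:W\times E_{p_0}\times[0,\tfrac\pi2]\to J,\qquad\Theta(w,v,t)=(\tau_wv)(t).$$
It is Lipschitz in $v$ and $t$. By Lemma 1.2 and uniqueness, two lifts starting at $v$ make the same angle as their images. So $\Theta$ is Lipschitz in $w$ by (1.1.1).

The domain lies in $\mathbb R^a\times N_{p_0}\times\mathbb R$, which up to a null set is covered by bi-Lipschitz charts from $\mathbb R^n$. By [Ki], at almost every point $y$ there is a seminorm, in such a chart, with
$$|\Theta(y')\Theta(y'')|=\|y'-y''\|+o(|y'-y|+|y''-y|).$$
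Moreover, the points where it is not a norm have null image.

Null subsets of $A$ have null preimage in $J$. Indeed, the part of $J$ over the $\epsilon$-ball about $p$ lies within $\epsilon$ of the geodesics in $E_p$. As $E_p$ is a $1$-Lipschitz image of $E_{p_0}$, this part is covered by $C\epsilon^{a-n}$ balls of radius $2\epsilon$. So its volume is at most $C\epsilon^a$.

Recall that $\tau_w$ is an isometry when it ends at a regular point. It follows that for almost every point $\sigma(t)\in J$, the conditions (3.1.1) and (3.1.2) hold at $p=\sigma(0)$, and
$$|\sigma'\sigma''|_p\le C|\sigma'(t)\sigma''(t)|+o(|\sigma\sigma'|_p+|\sigma\sigma''|_p)\quad\text{on }E_p.$$
The same is true at $q$. Choose a point with both sets of properties. On $F$, the distance $|\sigma'(t)\sigma''(t)|$ is at most each of the two angles. Taking $\sigma''=\sigma$ shows that $|\sigma\sigma'|_p$ and $|\sigma\sigma'|_q$ are comparable near $\sigma$. Then (3.1.3) follows.
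\end{proof}

By the Bishop--Gromov inequality, a set is full wherever it has density $1$.

\begin{proof}[Proof of Key Lemma 1.9]
Take $\sigma$ as in Lemma 3.1, and let $O=G_1\sigma\subset F$.

\smallskip
\emph{Claim 1: $O$ is open in $F$.} For $\sigma'\in F$ and a geodesic $\alpha$ from $p$ to a regular point, put $\ell(\tau_\alpha\sigma')=|\sigma'O|_p$. This is a well-defined invariant function for the set $E^q\subset N_q$ over $A$. By (3.1.3) and Lemma 2.1, $\lambda(\sigma)<\infty$.

If $O$ is not open, there are $\sigma_i\in F\setminus O$ approaching $O$. Applying elements of $G_1$, we may assume $\ell(\sigma_i)=|\sigma_i\sigma|_p$. Then $\lambda(\sigma)>0$ by (3.1.3). This contradicts Key Lemma 1.8.

\smallskip
\emph{Claim 2: $E_p$ is a neighborhood of $O$ in $N_p$.} As $G_1$ acts isometrically on $E_p$, this set has density $1$, and so is full, at every point of $O$. If some $x\in N_p\setminus E_p$ were close enough to $O$, a shortest path from $x$ to the fiber $F$ would end in $O$ by Claim 1. This contradicts (1.5.2).

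\smallskip
\emph{Claim 3: $E^q$ is a neighborhood of $O$ in $N_q$.} Suppose this fails at $\sigma'\in O$. Then there are geodesics $c_i$ from $q$ whose directions lie outside $\Sigma_qJ$ and tend to $\sigma'$. By (1.7.2), their interior points are not in $J$.

As $s\to0$, the geodesics $[p\,c_i(s)]$ subconverge to an element of $F$ making the least angle with $c_i$. So we can choose $x_i\in c_i\setminus J$ with $[px_i]\to\sigma'$. By Claim 2, the direction of $[px_i]$ lies in $\Sigma_pJ$ for large $i$. Then $d_J=o(d_p)$ along $[px_i]$ by (1.7.2). This contradicts (1.5.2) for the set $J$ and its fiber $\{p\}$.

\smallskip
Let $K\subset E^q$ be the closure of $\{\ell=0\}$. It lies over $A$. Transport back to $p$ shows that its fiber over $p$ is $O$ and, by Claim 1, that $K$ agrees with $E^q$ near $O$. By Claim 3, $K$ is full at every point of that fiber. So $K=N_q$ by (1.5.2), which means that $O=F$ and $E^q=N_q$. In the same way $G_2\sigma=F$.

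Finally, $\Sigma_qJ=\Sigma_qX$. So (1.7.2) and (1.5.2), for the fiber $\{q\}$, give $J=X$.
\end{proof}

\section{Proof of Theorem A}

By Key Lemma 1.9 and (1.7.2), we have $E_p=N_p$ and $E^q=N_q$ at all regular points. The next lemma controls the singular points.

\begin{st}{Lemma 4.1}
If $p\in A$ is regular and $\alpha$ is the only geodesic of $A$ from $p$ to $p'$, then $\tau_\alpha:E_p\to E_{p'}$ is a submetry.
\end{st}

\begin{proof}
Let $v\in E_p$, $\sigma=\tau_\alpha v$, $\sigma'\in E_{p'}$ and $\delta=|\sigma\sigma'|_{p'}$. We need $v'\in\tau_\alpha^{-1}(\sigma')$ with $|vv'|_p\le\delta$. We may assume $0<\delta<\pi$.

In $\Sigma_{p'}X$, a geodesic $[\sigma\sigma']$ stays at distance $\ge\hp$ from $\Sigma_{p'}A$. So its direction is at distance $\ge\hp$ from $\Uparrow_\sigma^{\Sigma_{p'}A}$. By (1.3.1), used twice, it is perpendicular to every geodesic from $\sigma$ to $\Sigma_{p'}A$. The triangle of $v$ over $\alpha$ traces out one of these geodesics.

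Put $x=\sigma'(\frac\pi4)$. The hinge at $\sigma$ in $\Sigma_{p'}X$, followed by the hinge at $p'$ in $X$, gives
$$\sqrt2\cos|v(s)x|\ge\cos s\cos|pp'|+\sin s\cos\delta.$$
Equality holds at $s=0$ by (1.2). Differentiating there, we find a geodesic $[px]$ whose direction $\zeta$ satisfies
\begin{equation}\sqrt2\sin|px|\cos|\zeta v|\ge\cos\delta.\tag{4.1}\end{equation}

On $A$ we have $\sqrt2\cos d_x=\cos d_{p'}$. The differential of this function at $p$ is linear, because $\alpha$ is unique. By the first variation formula it determines the $T_pA$-component of $\zeta$. So $\zeta$ lies on the geodesic from $\alpha'(0)$ to some $v'\in N_p=E_p$, and it is the direction to $(\tau_\alpha v')(\frac\pi4)$ in the triangle of $v'$. That point is at distance $|px|$ from $p$, so it equals $x$. Thus $\tau_\alpha v'=\sigma'$, and the left side of (4.1) is $\cos|vv'|_p$.
\end{proof}

\begin{proof}[Proof of {\rm(A1)}]
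Take $p_1=p$ and $p_2=q$ from Key Lemma 1.9, so that $Y_1=E^q$ and $Y_2=E_p$. Fix $\sigma\in F$.

Let $\mathcal T$ be the set of isometries $\tau_\alpha g:Y_2\to E_{p'}$, where $g\in G_1$ and $\alpha=[pp']$ with $p'$ regular. Let $\mathcal S$ be the corresponding set of isometries $Y_1\to E^{q'}$. By (1.3) and continuity,
\begin{equation}TS=ST\ \text{ on }F,\quad\text{for all }T\in\mathcal T,\ S\in\mathcal S.\tag{4.2}\end{equation}
By transitivity, $\mathcal T\sigma=Y_1^\reg$ and $\mathcal S\sigma=Y_2^\reg$. An element of $G_1$ fixing $\sigma$ fixes the dense set $\mathcal S\sigma$, so it is trivial. Hence $G_1$ is simply transitive on $F$, and so is $G_2$.

For $g\in G_1$ define $\bar g\in G_2$ by $g\bar g\sigma=\sigma$. By (4.2), $g\mapsto\bar g$ is an isomorphism of compact groups. Thus $G=G_1$ acts effectively on both $Y_i$. It is a Lie group by [FY].

By (4.2), the fibers of $Y_2\to B$ over regular points are free orbits. By approximation every fiber is an orbit. So $Y_2/G\to B$ is a bijective submetry, that is, an isometry. Likewise $Y_1/G=A$. Near a free orbit, $Y_2\to B$ is a principal bundle, so $\dim G=(n-1-a)-b$.
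\end{proof}

\begin{proof}[Proof of {\rm(A2)}]
For $u\in Y_1^\reg$ and $v\in Y_2^\reg$, there are unique $T_u\in\mathcal T$ and $S_v\in\mathcal S$ with $T_u\sigma=u$ and $S_v\sigma=v$. By (4.2) we may put
$$\Phi(u,v)=T_uv=S_vu\in E.$$
This map is $1$-Lipschitz in each variable for the uniform metric on $E$. So it extends continuously to $Y_1\times Y_2$. The geodesic $\Phi(u,v)$ runs from the image of $u$ in $A$ to the image of $v$ in $B$.

Since $T_ug\sigma=T_u\bar g^{-1}\sigma=\bar g^{-1}u$, we have $\Phi(u,gv)=\Phi(\bar g^{-1}u,v)$. So $\Phi$ descends to $(Y_1\times Y_2)/G$. We claim that it is a bijection onto $E$. Equivalently, for each $u\in Y_1$ over $p'\in A$, with isotropy group $G_u$, the map
$$\Phi_u:Y_2/G_u\to E_{p'}$$
induced by $\Phi(u,\cdot)$ is bijective.

By (1.1.2), some regular point is joined to $p'$ by a unique geodesic $\alpha$. Write $u=\tau_\alpha u_1$. By (1.3), $\Phi(u,\cdot)=\tau_\alpha T_{u_1}$ on $Y_2^\reg$, and hence on $Y_2$. So $\Phi_u$ is a submetry by Lemma 4.1.

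If $v\in Y_2^\reg$ and $\Phi(u,gv)=\Phi(u,v)$, then $S_v\bar g^{-1}u=S_vu$, so $g\in G_u$. Thus the fibers of $\Phi_u$ over a dense set are single points. As $\Phi_u$ is a submetry, all its fibers are single points. This proves the claim.

Each point of $X\setminus(A\cup B)$ lies on exactly one element of $E$. Hence $\Psi[u,v,t]=\Phi(u,v)(t)$ is a continuous bijection of compact spaces. Formula (1.2) and its counterpart for $B$ hold in both spaces, which gives the statement on distances.
\end{proof}

\section{Proof of Theorem B and Corollary 0.2}

In Lemmas 5.1, 5.2 and 5.4 we assume $m=n-2$. Then $Y=A*B$ has dimension $n-1$. We let $K\subset J$ be any compact set lying over $Y$ by the restriction of $\varphi$; it contains $A\cup B$. The first proof adapts Perelman's argument for the distance to the boundary [Pe].

\begin{st}{Lemma 5.1}
The function $f=\sin d_K$ is spherically concave on $X\setminus K$.
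\end{st}

\begin{proof}
Let $c$ be a geodesic with $c(0)=x\notin K$, and put $r=|xK|$. If $r=\hp$, then $\Uparrow_x^K=\Sigma_xX$ by Lemmas 1.3 and 1.4, so $f(c(t))\le\cos t$. Otherwise let $v\in K$ be nearest to $x$, and let $\theta$ be the angle between $c'(0)$ and some $[xv]$. It suffices to prove
\begin{equation}f(c(t))\le\sin r\cos t-\cos r\cos\theta\sin t+o(t^2).\tag{5.1}\end{equation}

Put $\rho=|vc(t)|$, and let $\beta=O(t)$ be the comparison angle at $v$ of the triple $x,v,c(t)$. By the hinge at $x$,
\begin{equation}\sin\rho\cos\beta=\frac{\cos t-\cos r\cos\rho}{\sin r}\le\sin r\cos t-\cos r\cos\theta\sin t.\tag{5.2}\end{equation}

Along any sequence $t\to0$, the directions $\xi$ of $[vc(t)]$ subconverge to some $\nu\in\Uparrow_v^x$, and $|\nu\xi|\ge\beta$. By Lemmas 1.2--1.4, $\Uparrow_\nu^{H_v}=\Sigma_\nu\Sigma_vX$, and the geodesics from $\nu$ to directions of lifts give a dense subset of it. So for any $\epsilon>0$, along a subsequence, there is a fixed lift with direction $\eta$ such that $\angle\xi\nu\eta<\epsilon$. Then $\cos|\xi\eta|\ge\sin\beta\cos\epsilon$.

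Compare $c(t)$ with the points of this lift at distance $O(t)$ from $v$. The hinge at $v$ gives
$$f(c(t))\le\sin\rho\,(1-\sin^2\beta\cos^2\epsilon)^{1/2}\le\sin\rho\cos\beta+C\epsilon^2t^2.$$
With (5.2), this proves (5.1).
\end{proof}

Let $U$ be a component of $X\setminus K$, let $V$ be its intrinsic completion, and let $\iota:V\to X$ be the natural $1$-Lipschitz map. We write $f$ also for $f\circ\iota$. Its zero set is $V\setminus U$.

\begin{st}{Lemma 5.2}
{\rm(5.2.1)} $V\in\Alex^n(1)$, the function $f$ is spherically concave on $V$, and $V\setminus U\subset\partial V$.

\noindent{\rm(5.2.2)} The fibers of $\iota$ have bounded cardinality.

\noindent{\rm(5.2.3)} $|z\,\iota^{-1}(T)|=|\iota(z)T|$ for each $z\in V$ and each fiber $T$ of $\varphi|_K$.
\end{st}

\begin{proof}
By Lemma 5.1, the components of $U\cap\{f\ge\epsilon\}$ are compact and locally convex. So they have curvature $\ge1$ in their intrinsic metrics. On a shortest path in such a component, $f$ is at least its minimum at the ends. As $\epsilon\to0$, these paths therefore subconverge to shortest paths of $U$. The comparison inequalities and the concavity of $f$ pass to $U$, and then to $V$.

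If $f(z)=0$ and $z\notin\partial V$, the differential of $f$ is non-negative and spherically concave on $\Sigma_zV$. It vanishes by (1.1.3), which forces $f\equiv0$. This proves (5.2.1).

Small $s$-balls about distinct points of $\iota^{-1}(x)$ meet $U$ in disjoint subsets of the $s$-ball about $x$. Each has volume at least $c(V)s^n$. This gives (5.2.2).

By (1.5.2), shortest paths from points of $U$ to $T$ stay in $U$ until they end. This gives (5.2.3) on $U$, and so on $V$ by continuity.
\end{proof}

\begin{st}{Lemma 5.3 (cf.\ [GG])}
If $P,Q\subset Z\in\Alex(1)$ are dual, then $Q$ is a retract of $Z\setminus P$.
\end{st}

\begin{proof}
On the Euclidean cone over $Z$, the function $sz\mapsto-s\max\{0,\cos|zP|\}$ is concave. Its maximum set is the cone over $Q$. By (1.1.6) there is a $1$-Lipschitz retraction $R$ onto that cone.

If $z\notin P$, then $|zq|<\hp$ for some $q\in Q$. For large $s$ we get $|R(z),sq|\le|z,sq|<s$. So $R(z)$ is not the vertex, and we may project it radially to $Q$.
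\end{proof}

Put $\tilde A=\iota^{-1}(A)$ and $\tilde B=\iota^{-1}(B)$. By (5.2.3), these sets lie over $A$ and $B$, and $d_{\tilde A}=d_A\circ\iota$, $d_{\tilde B}=d_B\circ\iota$.

\begin{st}{Lemma 5.4}
$U$ meets $A^{\ge\hp}\cup B^{\ge\hp}$.
\end{st}

\begin{proof}
Suppose not. Since $d_A+d_B=\hp$ on $K$, the sets $\tilde A,\tilde B$ are then dual in $V$. In particular $\tilde B$ is convex. The preimage of an $\epsilon$-net of $B$ is an $\epsilon$-net of $\tilde B$, so $\dim\tilde B=b$ by (5.2.2). By Lemma 1.4, $\partial\tilde B=\emptyset$.

The function $f$ has a unique maximum point. Its gradient flow moves $\tilde B$ into $U$ at once and contracts it to that point. So $\tilde B$ is contractible in $V\setminus\tilde A$. By Lemma 5.3 it is contractible in itself, contradicting (1.1.4).
\end{proof}

\begin{proof}[Proof of Theorem B]
For (B1), apply Lemma 5.4 with $K=J$.

In (B2) we have $J\ne X$, since otherwise $A,B$ would be dual. By Zorn's lemma choose $K$ minimal. For each component $U$, the set $\iota(V\setminus U)$ lies over $Y$ by (5.2.3), so it equals $K$. Hence $K$ is nowhere dense.

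Take $x\in K$ over a regular point of $Y$. As in Lemma 2.1, the tangent cone of $V$ at a point of $\iota^{-1}(x)$ splits off $\mathbb R^{n-1}$. So each component has volume density at least $\frac12$ at $x$, and there are at most two components.

It remains to identify $V$. By Lemma 5.4 and symmetry, we may assume that $U$ meets $B^*=A^{\ge\hp}$. By Lemma 1.4 and Theorem 0.1, $\dim B^*=b+1$. If $\partial B^*\ne\emptyset$, then $\sin d_{\partial B^*}$ vanishes on $B$ by (1.1.3), and so $\partial B^*=B$ by (1.1.4) and (1.1.5). In either case, the convex set
$$B'=\tilde A^{\ge\hp}=\tilde B\cup(B^*\cap U)\subset V$$
has dimension $b+1$, and $\partial B'\subset\tilde B$.

At a regular point $q$ of $B^*$ in $U$, we have $\Sigma_qX=S^b*N$ with $\dim N=a$. Since $\Uparrow_q^A\subset N$ lies over $A$, Lemma 1.4 gives $\partial N=\emptyset$. Thus $B'\not\subset\partial V$.

Let $D$ be the double of $V$, with reflection $R$. The set $B''=B'\cup RB'$ equals $\tilde A^{\ge\hp}$ in $D$, so it is convex. Lemma 1.4, applied to spaces of directions, gives $\partial B''\subset\tilde B$. So $R$ is a non-trivial isometry of $B''$ fixing $\partial B''$ pointwise. If $\partial B''$ were non-empty, each point would be determined by a nearest boundary point and the distance to it, and $R$ would be trivial. Hence $\partial B''=\emptyset$.

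By Theorem 0.1, the convex set $(B'')^{\ge\hp}\supset\tilde A$ has dimension at most $a$. By Lemma 1.4, it equals $\tilde A$ and has no boundary.

A point of $V$ at distance $\ge\hp$ from $B'$ is at distance $\ge\hp$ from $B''$ in $D$. So $(B')^{\ge\hp}=(B')^{=\hp}$ in $V$, by (1.3.1). The same argument in $\Sigma_zD$ applies to $\Sigma_zB'$ for $z\in\partial B'$. Thus $\tilde A,B'\subset V$ satisfy the hypotheses of Theorem 0.1, with dimension sum $n-1$.
\end{proof}

\begin{proof}[Proof of Corollary 0.2]
Suppose $A$ is a circle, and let $q\in B$ be regular. For small $\epsilon$, the gradient exponential map ([Pt2]) sends $\epsilon N_q$ continuously into $X\setminus B$, and follows the geodesics in $E^q$. Compose it with the retraction onto $A$ from Lemma 5.3. We get a map $N_q\to A$ whose restriction to $E^q$ is homotopic to the projection.

If $\dim N_q\ge2$, then $\pi_1(N_q)$ is finite. So the projection $E^q\to A$ lifts to a bounded real function. This is impossible, since $E^q$ contains a lift of the infinitely traversed circle. Hence $\dim N_q=1$, that is, $m=n-1$.

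If neither set is a circle, then $m\ge4$. So $m=n-1$ for $n\le5$, and $m\ge n-2$ for $n=6$. Now apply Theorem 0.1, Theorem A and (B1).
\end{proof}

\section{Proof of Theorem C}

Let $S$ be the round $3$-sphere of radius $\rho<\frac12$, with the Hopf action, and let $X_0=(S*S)/S^1$. Its ends $A,B$ are $2$-spheres of radius $\rho/2$. Away from them the metric is
$$dt^2+\cos^2t\,g_A+\sin^2t\,g_B+\rho^2\psi(t)^2\theta^2,\qquad\psi=\psi_0:=\sin t\cos t.$$
Here $\theta$ is a connection form with curvature $\Omega=\Omega_1+\Omega_2$, where $\Omega_1,\Omega_2$ are $2/\rho^2$ times the area forms of $A,B$.

Define $X$ by replacing $\psi_0$ with a smooth, $C^2$-close function $\psi\le\psi_0$, $\psi\not\equiv\psi_0$, equal to $\psi_0$ outside $[\frac\pi6,\frac\pi3]$. The projection $X\to A*B$ is still a submetry. So $A,B$ are convex and dual, and $J=X$.

\smallskip
\emph{Claim 1: $X\in\Alex^6(1)$.} By globalization, it suffices to show that the Euclidean cone has non-negative sectional curvature for $t\in[\frac\pi6,\frac\pi3]$. There the cone is a circle bundle over the product of the cones over $A$ and $B$. The radial coordinates are $(r_1,r_2)=r(\cos t,\sin t)$, and the fibers have radius $\phi=\rho r\psi(t)$.

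Every plane is spanned by vectors $u$ and $v+cN$, with $u,v$ horizontal and $N$ a unit vertical vector. By O'Neill's formulas [ON], for a suitable sign of $N$, its unnormalized curvature is
\begin{multline*}
R_{\rm base}(u,v,v,u)-\tfrac34\phi^2\Omega(u,v)^2+c\big(\phi(\nabla_u\Omega)(u,v)+3u(\phi)\Omega(u,v)\big)\\
+c^2\big(\tfrac14\phi^2|\Omega(u,\cdot)|^2-\phi^{-1}\nabla^2\phi(u,u)\big).
\end{multline*}
Work at $r=1$. Put $w_i=\Omega_i(u,v)$ and $w_0=c\,dt(u)/\rho$, and let $u_1,u_2$ be the components of $u$ tangent to the two spheres. Then
\begin{gather*}
R_{\rm base}(u,v,v,u)=\rho^2\big(1-\tfrac{\rho^2}4\big)\sum r_i^2w_i^2,\qquad(\nabla_u\Omega_i)(u,v)=-3w_i\frac{u(r_i)}{r_i},\\
\nabla^2\phi(u,u)=\rho(\psi''+\psi)\,dt(u)^2+\sum\frac{\partial_i\phi}{r_i}|u_i|^2,
\end{gather*}
with sums over $i=1,2$. So the curvature equals $\rho^2Q+c^2\sum k_i|u_i|^2$, where
\begin{gather*}
k_i=\frac{\phi^2}{\rho^4r_i^4}-\frac{\partial_i\phi}{r_i\phi},\\
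Q=\big(1-\tfrac{\rho^2}4\big)\sum r_i^2w_i^2-\tfrac34\psi^2(w_1+w_2)^2+3w_0\psi\sum w_i\Big(\log\frac\psi{r_i}\Big)'-\frac{\psi''+\psi}\psi\,w_0^2.
\end{gather*}
For $\psi=\psi_0$ we get $k_1=(\rho^{-2}-1)\tan^2t$, $k_2=(\rho^{-2}-1)\cot^2t$, and
$$Q=\tfrac{1-\rho^2}4\sum r_i^2w_i^2+3\big(w_0+\tfrac12(r_1^2w_1-r_2^2w_2)\big)^2.$$
Thus $k_i>0$ and $Q$ is positive definite in $(w_0,w_1,w_2)$. Both conditions persist under $C^2$-small changes of $\psi$ on $[\frac\pi6,\frac\pi3]$.

\smallskip
\emph{Claim 2: $X$ is not isometric to a quotient of join.} The identity $X_0\to X$ is $1$-Lipschitz, and $\operatorname{diam}S<\hp$. So two points of $X$ are at distance $\ge\hp$ only if one is in $A$ and the other in $B$. If $X$ were a quotient of join, its two ends would therefore lie in $A$ and $B$, and the join parameter would be $t$.

A geodesic in a quotient of join lifts to the join. A short one which avoids the ends lies in the join of two geodesics, a subset of the unit sphere $S^3$. Along it, $y=\cos^2t$ has the form $c_0+c_1\cos2s+c_2\sin2s$. So $\dot y^2$ is a polynomial in $y$.

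Now fix $p\in A$ and $q\in B$. The surface of $X$ over $[pq]\subset A*B$ has the metric $dt^2+\rho^2\psi^2\theta^2$. It is totally geodesic, being locally the fixed set of the lifted rotations about $p$ and $q$. Through any of its points with $0<t<\hp$ passes a geodesic with $\dot t^2=1-\kappa^2/\psi^2>0$, for some constant $\kappa\neq0$. Along it,
$$\dot y^2=4y(1-y)-4\kappa^2\psi_0^2/\psi^2.$$
Hence $\psi_0^2/\psi^2$ is locally a polynomial in $\cos^2t$, and $\psi$ is analytic on $(0,\hp)$. Since $\psi=\psi_0$ near $0$, we get $\psi\equiv\psi_0$, a contradiction. \qed

\end{document}
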